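\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf On the crest angle of extreme waves\\ with unbounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
We study stagnation points on the surface of periodic unidirectional gravity waves of finite depth, allowing the vorticity function $\gamma$ to be unbounded at the surface. If $r^{-2/3}\int_0^r\gamma$ has a finite limit $\kappa$ as $r\to0$, then every stagnation point of a nontrivial wave is a symmetric corner, whose angle is an explicit, strictly decreasing function of $\kappa$. No symmetry, monotonicity or growth condition is imposed on the wave. For vorticity of one sign near the surface, the angle is $120^\circ$ if and only if $\int_0^r\gamma=o(r^{2/3})$. We also construct extreme waves with any prescribed crest angle in $(0^\circ,180^\circ]$. In particular, the Stokes conjecture holds for $\gamma\in L^3$ and fails in $L^p$ for every $p<3$.
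\end{abstract}

\section{Introduction}

This article concerns the shape of a steady water wave with vorticity near a stagnation point. We determine how singular the vorticity can be before the corner of $120^\circ$ is lost, and what takes its place.

In a frame moving with the wave, the fluid fills a region $\Om$ of the $(X,Y)$-plane between a horizontal bed $\cB$ and a free surface $\cS$. The stream function satisfies
\begin{subequations}\label{pb}
\begin{align}
&\Delta\psi=-\gamma(\psi),\quad 0\le\psi\le B\quad\text{in }\Om,\\
&\psi=B\ \text{ on }\cB,\qquad \psi=0\ \text{ on }\cS,\\
&|\nabla\psi|^2+2gY=Q\quad\text{on }\cS,\label{bern}
\end{align}
\end{subequations}
where $g,B>0$ and $Q$ are constants. We consider periodic solutions with $\psi_Y<0$ in $\Om$. A point of $\cS$ at which $2gY=Q$ is a \emph{stagnation point}, and a wave that has one is \emph{extreme}. A wave is \emph{trivial} if $\cS$ is a horizontal line. The \emph{Stokes conjecture} asserts that a nontrivial wave has a symmetric corner of $120^\circ$ at each stagnation point.

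For $\gamma\equiv0$ the conjecture was proved for symmetric monotone waves by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{P}. Varvaruca and Weiss \cite{VW1} removed these structural assumptions.

The rotational theory begins with Varvaruca \cite{V}. For $\gamma\in C^{1,\nu}([0,B])$, and assuming symmetry, local monotonicity and a pressure inequality, \cite[Theorem 5.2]{V} gives either a corner of $120^\circ$ or a horizontal tangent, and excludes the latter if $\gamma\ge0$ near $0$. Varvaruca and Weiss \cite{VW2} classified the possible singularities without symmetry, and excluded flat points when $|\gamma(r)|\le Cr$. Du and Yang \cite{DY} allowed an additional logarithm in the negative part of $\gamma$. Du, Pu and Yang \cite{DPY} excluded cusps, noting that for this it suffices that $\gamma$ be integrable and bounded above. These last three works are local and do not require $\psi_Y<0$, but they assume a growth bound on $\nabla\psi$; in the setting of \cite{VW1} that bound is derived in \cite{DYZ}. Chu, Ding, Wang and Zhang \cite{CDWZ} excluded the horizontal tangent for the symmetric monotone solitary waves that they construct, with analytic monotone $\gamma\le0$ (in the present sign convention).

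In all of these results the vorticity disappears in the blow-up limit. That something else can happen is shown by Gerstner's cusped wave on deep water, for which $\gamma(r)$ behaves like $r^{-1/2}$. This example is pointed out in \cite{V}, where unbounded vorticity is left aside. Regular waves with unbounded vorticity were constructed by Martin and Matioc \cite{MM}, but we know of no general result on their stagnation points.

We show that the relevant quantity is
\begin{equation}\label{kap}
\kappa=\lim_{r\searrow0}\frac{\Ga(r)}{r^{2/3}},\qquad\text{where }\ \Ga(r)=\int_0^r\gamma(t)\,dt .
\end{equation}
If this limit is finite, each stagnation point of a nontrivial wave is a symmetric corner of included angle $2\alpha(\kappa)$ (Theorem \ref{main}). The function $\alpha$ is given parametrically by $\alpha=a(\beta)$, $\kappa=k(\beta)$, $0<\beta<\infty$, where
\begin{equation}\label{ak}
\begin{aligned}
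a(\beta)&=\int_0^1\Big(\frac{\tau}{(1-\tau)(\tau^2+\tau+\beta)}\Big)^{1/2}d\tau,\\
k(\beta)&=\frac{\beta-1}{2}\Big(\frac{3g\cos a(\beta)}{\beta}\Big)^{2/3}.
\end{aligned}
\end{equation}
As $\kappa$ runs through $\R$, the angle decreases from $180^\circ$ to $0^\circ$, and it equals $120^\circ$ at $\kappa=0$. By H\"older's inequality, $\kappa=0$ whenever $\gamma\in L^3(0,B)$. If $\gamma$ has one sign near $0$, the condition $\Ga(r)=o(r^{2/3})$ is also necessary for a corner of $120^\circ$, without assuming that the limit \eqref{kap} exists (Theorem \ref{iff}).

All these angles, and the angle $180^\circ$, occur for periodic waves over a flat bed (Theorem \ref{all}). Earlier existence results concern smooth $\gamma\le0$. Extreme waves that might be trivial were obtained in \cite[Theorem 4.4]{V}, for $\gamma(0)<0$ and $\gamma'\ge0$, as limits of the waves of Constantin and Strauss \cite{CS}. Kozlov and Lokharu \cite{KL} obtained nontrivial ones whose period is not prescribed. Theorem \ref{neg} gives a nontrivial extreme wave of prescribed period for every $\gamma\le0$, bounded or not, that satisfies the bifurcation condition of \cite{CS}.

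Section 2 fixes the class of solutions, which includes those of \cite[Theorem 5.2]{V}. Section 3 contains estimates that involve $\Ga$ rather than $\gamma$. They rest on the fact that the dynamic pressure is conjugate to the angle of the flow, which is bounded. The elliptic equation for this angle was used by Hamel and Nadirashvili \cite{HN} to prove rigidity of Euler flows.

In Section 4 we determine the crest angle. The blow-up limits solve an equation of Alt--Phillips type \cite{AP}. We adapt to it the monotonicity formula of \cite{VW1,VW2}, and are led to homogeneous Euler flows, a class studied in \cite{LS}. The main difficulty is to exclude a flat limit. We compare the wave with a laminar flow, as is done for other purposes in \cite{KKL}, and show that a flat limit would produce two closed plane curves that cross exactly once.

Section 5 treats existence. For $\kappa>0$ we use a fixed point index, with a priori bounds supplied by the results of Section 4.

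Some questions remain open. Our results for $\kappa=\pm\infty$ carry additional hypotheses, we do not construct a cusped wave of finite depth, and we have no necessary condition when $\gamma$ changes sign infinitely often. Flows with critical layers are not considered.

\section{A formulation for unbounded vorticity}

We assume throughout that $\gamma\in C^{1,\nu}_\loc((0,B])$ for some $\nu\in(0,1)$, and that the improper integral defining $\Ga$ converges. Thus $\Ga\in C([0,B])$ and $\Ga(0)=0$.

By a \emph{wave} we mean a solution of \eqref{pb} with the following properties:
\begin{itemize}
\item $\cS$ is a simple continuous curve above $\cB$, and $\cS$ and $\psi$ are $2L$-periodic in $X$;
\item $\psi\in C(\overline\Om)\cap C^3(\Om\cup\cB)$, and $\psi_Y<0$ in $\Om$;
\item the speed $|\nabla\psi|$ extends continuously to $\cS$, where \eqref{bern} holds.
\end{itemize}
From now on we use the coordinates $Z=(x,y)$ with $x=X$ and $y=Q/(2g)-Y$, so that $y$ is the \emph{depth} below the stagnation level. Then $\cB=\{y=d\}$ for some $d>0$, $\psi_y>0$ in $\Om\subset\{0<y<d\}$, and $|\nabla\psi|^2=2gy$ on $\cS$. The words ``up'' and ``down'' keep their physical meaning. We write $D_R(Z)$ for an open disc, and $D_R=D_R(0)$.

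The weak solutions of \cite{V} are characterized in \cite[Theorem 2.1]{V} by non-tangential boundary values. The next result shows that they are covered.

\begin{proposition}
Let $\gamma\in C^{1,\nu}([0,B])$. Consider a periodic solution of \eqref{pb} for which $\cS$ is a locally rectifiable simple curve, $\psi$ is Lipschitz, $\psi_y>0$ in $\Om$, and \eqref{bern} holds almost everywhere in the sense of non-tangential limits. Then it is a wave.
\end{proposition}

\begin{proof}
Only the continuity of the speed needs proof. Let $Z_0\in\cS$ and $\ep>0$. The function $F=\psi_y+i\psi_x$ has a bounded $\bar\partial$-derivative. Hence, locally, $F=F_1+F_2$, where $F_1$ is holomorphic in $\Om$, $F_2$ is continuous in the plane, and $F_2(Z_0)=0$. Choose a Jordan domain in $\Om$ with rectifiable boundary, which agrees with $\Om$ near $Z_0$ and on which $|F_2|<\ep$. There $F_1+\ep$ is bounded and has positive real part, so it is an outer function. Thus $\log|F_1+\ep|$ is the harmonic extension of its non-tangential boundary values. On $\cS$ we have $\big||F_1+\ep|-\sqrt{2gy}\big|\le2\ep$ almost everywhere. Therefore all limit points of $|F|$ at $Z_0$ are within $4\ep$ of $\sqrt{2gy_0}$.
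\end{proof}

Since $\psi_y>0$, every wave has the property that
\begin{equation}\label{vert}
(x,y)\in\Om,\quad y<y'<d\quad\Longrightarrow\quad(x,y')\in\Om .
\end{equation}
In $\Om$ we write
\[
\nabla\psi=q\,(-\sin\theta,\cos\theta),\quad |\theta|<\pi/2,\qquad W=q^2+2\Ga(\psi).
\]
The pressure is $gy-W/2$. We call $\cA=\{y<d\}\setminus\Om$ the \emph{air}; it contains $\cS$. Setting $\psi=0$ and $W=2gy_+$ in $\cA$ extends both functions continuously. A \emph{gradient line} is an integral curve of $\nabla\psi/q$. It stays in $\Om$ until it reaches the bed, and $\psi$ increases along it at the rate $q$.

For any function $\psi\in C^1\cap H^2_\loc$ with $q>0$, differentiation gives
\begin{equation}\label{id}
\nabla W-2q^2(-\theta_y,\theta_x)=2\big(\Delta\psi+\gamma(\psi)\big)\nabla\psi .
\end{equation}
Hence a wave satisfies, in $\Om$,
\begin{gather}
W_x=-2q^2\theta_y,\qquad W_y=2q^2\theta_x,\label{cr}\\
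\dv(q^2\nabla\theta)=0,\qquad \dv(q^{-2}\nabla W)=0.\label{ell}
\end{gather}
Moreover, $W_y=2(\psi_x\psi_{xy}-\psi_y\psi_{xx})$ vanishes on $\cB$.

\begin{lemma}\label{momentum}
Let $\mathcal E=q^2-2\Ga(\psi)+2gy$. For every Lipschitz vector field $\xi$ with compact support in $\{y<d\}$,
\begin{equation}\label{mom}
\int_\Om\big(\mathcal E\dv\xi-2\nabla\psi\cdot(D\xi)\nabla\psi+2g\xi_2\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=2gy-W$ and $V=(\psi_y,-\psi_x)$. In $\Om$ we have
\[
\mathcal EI-2\nabla\psi\otimes\nabla\psi=pI+2V\otimes V,\qquad \nabla p+2\dv(V\otimes V)=(0,2g).
\]
Near a point of $\cS$ with $y>0$, the equation for $W$ in \eqref{ell} is uniformly elliptic. Test it with $\zeta^2(|p|-\ep)_+\operatorname{sgn}p$, where $\zeta$ is a cutoff, and let $\ep\to0$. This shows that $p$, which vanishes in the air, belongs to $H^1_\loc(\{0<y<d\})$.

If $\xi$ is supported in $\{y>0\}$, test the second identity above with $\xi$ times a function of $\psi$ that vanishes near $0$. Since $V\cdot\nabla\psi=0$, this function contributes no derivative when the term $\dv(V\otimes V)$ is integrated by parts. Letting it increase to $1$, and then integrating $\nabla p$ by parts, we obtain \eqref{mom}. The general case follows by a cutoff in $y$, because $p$ and $V$ tend to $0$ uniformly in $\Om$ as $y\to0$.
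\end{proof}

\section{A priori estimates and compactness}

Part (iii) of the following result is \cite[Theorem 3.1]{V} in the present setting, and part (i) is a variant of \cite[Proposition 3.2]{V}.

\begin{proposition}\label{est}
Every wave has the following properties.
\begin{enumerate}
\item[\rm(i)] $W\ge0$.
\item[\rm(ii)] If $\Ga(r)\ge-Kr^{2/3}$ on $[0,B]$, then $W+q^2\le Cy$ in $\Om$. Here $C$ depends only on $g$, $K$ and an upper bound for $d^{-1}\sup(W+q^2)$.
\item[\rm(iii)] If $\gamma\le2\varpi$ for a constant $\varpi\ge0$, then $W\le2gy+2\varpi\psi\le Cy$ in $\Om$.
\end{enumerate}
\end{proposition}

The main tool is an oscillation estimate that needs no regularity of $\cS$.

\begin{lemma}\label{osc}
Let $D_{2R}(Z)\subset\{y<d\}$. Let $\varphi$ be nondecreasing, Lipschitz and piecewise smooth, with $q^2\varphi'(W)\le M$ in $\Om\cap D_{2R}(Z)$. Suppose that either $D_{2R}(Z)\subset\Om$, or $Z\in\cA$ and $\varphi$ vanishes on an open interval containing the values of $2gy_+$ on $D_{2R}(Z)$. Then, with an absolute constant $C$,
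\[
\osc_{D_\rho(Z)}\varphi(W)\le CM\big(\log(R/\rho)\big)^{-1/2}\qquad\text{for }0<\rho<R .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{osc}]
The function $v=\varphi(W)$ is locally Lipschitz in $D_{2R}(Z)$ and vanishes near the air. By \eqref{cr}, $|\nabla v|^2\le2M(\theta_xv_y-\theta_yv_x)$. For a cutoff $\zeta$ it follows that
\[
\int\zeta^2|\nabla v|^2\le-4M\int\zeta\theta\,(\zeta_xv_y-\zeta_yv_x)\le2\pi M\|\nabla\zeta\|_2\|\zeta\nabla v\|_2 .
\]
Hence $\|\nabla v\|_{L^2(D_R(Z))}\le CM$. By the Courant--Lebesgue lemma, the asserted bound holds for the oscillation of $v$ on some circle $\partial D_t(Z)$ with $\rho<t<R$. If $Z\in\cA$, this circle meets the air by \eqref{vert}, so $v$ takes the value $0$ on it. In both cases, the maximum principle for $W$ shows that the values of $v$ in $D_t(Z)$ lie between its extremes on the circle.
\end{proof}

We record one consequence. If $Z_0\in\cA$ has depth $y_0\in(0,d/2)$, and $q^2\le Ky_0$ in $\Om\cap D_{y_0/4}(Z_0)$, then the choice $\varphi(w)=\min(w-gy_0,0)$ gives
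\begin{equation}\label{low}
W\ge gy_0/2\quad\text{in }D_{cy_0}(Z_0),\qquad c=c(g,K)>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{est}]
(i) The function $v=\min(W+\ep,0)$ vanishes near $\cS$. By \eqref{cr}, the integral of $q^{-2}|\nabla v|^2$ over one period of $\Om\cap\{y<d-t\}$ is at most $2\int|\theta v_x|\,dx$, taken along $y=d-t$. Near the bed, $|\theta v_x|\le Cq|\theta|\le C'|\psi_x|$, and this tends to $0$ with $t$. Hence $v\equiv0$.

(ii) Let $N=\sup_\Om(W+q^2)/(y+\ep)$, which is finite. Integration along verticals gives $\psi\le N^{1/2}(y+\ep)^{3/2}$. Let $(x_0,y_0)\in\Om$ with $4y_0<d$, and put $\Lambda=(9g+8KN^{1/3})(y_0+\ep)$. In $D_{4y_0}(x_0,0)$ we have $-2\Ga(\psi)\le\Lambda$, so that $q^2\le2W$ wherever $W\ge\Lambda$. Lemma \ref{osc} with $\varphi(w)=\log\max(w/\Lambda,1)$ and $M=2$ gives $W+q^2\le C\Lambda$ at $(x_0,y_0)$. Therefore
\[
N\le C(g+KN^{1/3})+4d^{-1}\sup(W+q^2),
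\]
which bounds $N$ independently of $\ep$.

(iii) The function $T=W-2gy-2\varpi\psi$ vanishes on $\cS$, and $T_y<0$ on $\cB$. At an interior critical point of $T$, \eqref{ell} gives
\[
\Delta T=4gq^{-2}\big(g+(2\varpi-\gamma)\psi_y\big)+2\varpi(2\varpi-\gamma)>0 .
\]
Thus $T\le0$. Finally, $\psi\le y\sup q$.
\end{proof}

For positive $\Ga$ we need a lower bound, which we obtain by sliding a radial subsolution, in the manner of \cite{BCN}.

\begin{lemma}\label{disc}
Suppose that $\Ga\ge0$ on $[0,r]$ and $\Ga(r)>0$. Let $R=8r/\sqrt{\Ga(r)}$, and assume that $r+3R\sup q<B$. If $\overline{D_R(Z)}\subset\Om$, then
\[
\max_{[0,\psi(Z)]}\Ga\ge\Ga(r)/4 .
\]
\end{lemma}

\begin{proof}
Let $G=\Ga(r)$. For $\mu\in[G/2,G]$, let $r_\mu\in(0,r]$ be the first zero of $A_\mu(t)=\mu(1+t/r)-2\Ga(t)$, and let $\ell_\mu=\int_0^{r_\mu}A_\mu^{-1/2}dt$. Since $\partial_\mu A_\mu\ge1$, Fubini's theorem gives $\int\ell_\mu\,d\mu\le2r\sqrt{G/2}$. We may thus fix $\mu$ with $\ell_\mu\le3r/\sqrt G$.

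Let $\Phi$ be the inverse of $t\mapsto\int_0^tA_\mu^{-1/2}$, continued by the constant $r_\mu$ beyond $\ell_\mu$. Then $v=\Phi(R-|\cdot-Z|)$ is of class $C^1$ in $D_R(Z)$. In the annulus where $\nabla v\neq0$,
\[
\Delta v+\gamma(v)=\frac{\mu}{2r}-\frac{\Phi'}{|\cdot-Z|}\ge\frac{\mu}{2r}-\frac{\sqrt{2\mu G}}{5r}>0 .
\]
Translate the disc and $v$ downwards until the disc is within $3R$ of the bed, where $\psi>r\ge v$, and then slide them back. A first contact between $v$ and $\psi$ cannot occur on the boundary circle, where $v=0$. Since $\nabla\psi\ne0$, it would occur in the annulus, contradicting the last inequality. Hence $\psi(Z)>r_\mu$, and $2\Ga(r_\mu)\ge\mu\ge G/2$.
\end{proof}

\begin{proposition}\label{comp}
Let $\psi_j$ be waves with the same $g$, with $B_j$ constant or tending to infinity, and with $d_j\to d_0\in(0,\infty]$. Suppose that the $q_j$ are locally uniformly bounded in $\{y<d_0\}$, and that $\Ga_j\to\Ga_0$ uniformly on bounded intervals. Then there is an open set $\Om_0\subset\{0<y<d_0\}$ satisfying \eqref{vert} such that, along a subsequence, the following hold in $\{y<d_0\}$.
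\begin{enumerate}
\item[\rm(a)] Compact subsets of $\Om_0$ eventually lie in $\Om_j$, and points outside $\Om_0$ are limits of points of $\cA_j$. Also $\psi_j\to\psi_0$ and $W_j\to W_0$ locally uniformly, with $\psi_0=0$ and $W_0=2gy_+$ outside $\Om_0$.
\item[\rm(b)] $\psi_j\to\psi_0$ in $C^1_\loc(\Om_0)$.
\item[\rm(c)] All limit points of sequences $Z_j\in\overline\Om_j$ lie in $\overline\Om_0$. The set $\partial\Om_0$ has measure zero, and at each of its points $Z_0$ with $y_0>0$,
\begin{equation}\label{nondeg}
\sup_{D_t(Z_0)}\psi_0\ge\big(\sqrt{2gy_0}-o(1)\big)t\qquad\text{as }t\to0 .
\end{equation}
\item[\rm(d)] Let $\gamma_0=\Ga_0'$, and let $\chi$ be the indicator function of $\{\nabla\psi_0\ne0\}$. Then $\Delta\psi_0=-\gamma_0(\psi_0)\chi$ in every open subset of $\Om_0$ on which $\psi_0$ takes values in an interval where $\Ga_0$ is smooth.
\end{enumerate}
In particular, $\nabla\psi_j$ and the indicator functions of $\Om_j$ converge almost everywhere, and the limit satisfies \eqref{mom}.
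\end{proposition}

\begin{proof}
(a) We may assume that $\psi_j$ and $\dist(\cdot,\cA_j)$ converge locally uniformly. Let $\Om_0$ be the set where the second limit is positive. For $Z\in\cA_j$, apply Lemma \ref{osc} with $\varphi$ equal to the signed distance from the interval of radius $5gR$ about $W_j(Z)$. This gives
\[
|W_j-W_j(Z)|\le5gR+C\big(\log(R/\rho)\big)^{-1/2}\quad\text{in }D_\rho(Z).
\]
On discs contained in $\Om_j$, apply the lemma with $\varphi(w)=w$. Together, these estimates show that the $W_j$ are locally equicontinuous.

(b) By (a), $q_j^2\to q_0^2:=W_0-2\Ga_0(\psi_0)$ locally uniformly in $\Om_0$. On $O=\{q_0>0\}\cap\Om_0$ the bounded functions $\theta_j$ are locally equicontinuous, by \eqref{ell} and De Giorgi's theorem. Near $\{q_0=0\}$ the gradients are uniformly small. This proves (b).

(c) Suppose that a subsequence of points $Z_j\in\Om_j$ tends to $Z_0\notin\Om_0$, with $y_0>0$. By (a), $q_j^2$ is as close as we wish to $2gy_0$ in $\Om_j\cap D_{2t}(Z_0)$ when $t$ is small and $j$ is large. Following the gradient line from $Z_j$ gives \eqref{nondeg}, and hence $Z_0\in\overline\Om_0$. The same inclusion for $y_0=0$ then follows from \eqref{vert}. By \eqref{nondeg} and the Lipschitz bound, $\Om_0\cap D_{2t}(Z_0)$ contains a disc of radius comparable to $t$. Thus $\partial\Om_0$ has no density point with $y>0$.

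(d) Caccioppoli's inequality bounds $q_j\nabla\theta_j$, and hence $\nabla W_j$, in $L^2_\loc(\Om_0)$. So \eqref{cr} holds for the limit in $O$, and $q_0\nabla\theta_0$ is square integrable on the part of $O$ in any compact subset of $\Om_0$. In $O$ we have $|\nabla q_0|\le q_0|\nabla\theta_0|+|\gamma_0(\psi_0)|$, so the same is true of $D^2\psi_0$. Since $\nabla\psi_0$ is continuous and vanishes off $O$, truncation shows that $\psi_0\in H^2_\loc$, with $D^2\psi_0=0$ almost everywhere off $O$. In $O$ the equation follows from \eqref{id}.
\end{proof}

\section{On the Stokes conjecture}

We first check that \eqref{ak} defines a function $\alpha$. The function $a$ is convex and strictly decreasing, with $a(0)=\pi/2$, $a(1)=\pi/3$, $a(\infty)=0$ and $a'(0+)=-\infty$. Hence $\cos a$ is concave and increasing, and $\beta^{-1}\cos a(\beta)$ decreases from $+\infty$. It follows that $k$ increases strictly from $-\infty$ to $0$ on $(0,1]$. On $[1,\infty)$, both $(\beta-1)\beta^{-2/3}$ and $\cos a$ increase, and $k(\infty)=\infty$. Thus $\alpha=a\circ k^{-1}$ is a decreasing homeomorphism of $\R$ onto $(0,\pi/2)$, with $\alpha(0)=\pi/3$.

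We say that $\cS$ has a \emph{corner of angle $2\alpha$} at the origin if its two branches lie on opposite sides of $x=0$, and $y/|x|\to\cot\alpha$ as $(x,y)\to0$ along $\cS$. Our main results are the following.

\begin{theorem}\label{main}
Let the origin be a stagnation point of a nontrivial wave, and suppose that the limit \eqref{kap} exists in $[-\infty,\infty]$.
\begin{enumerate}
\item[\rm(i)] If $\kappa$ is finite, then $\cS$ has a corner of angle $2\alpha(\kappa)$ at the origin. In particular, there are only finitely many stagnation points per period.
\item[\rm(ii)] If $\kappa=-\infty$ and $\gamma$ is bounded above, then $\cS$ has a horizontal tangent: $y=o(|x|)$ along $\cS$.
\item[\rm(iii)] Let $\kappa=+\infty$. If $x$ is nondecreasing along $\cS$, and $y$ is monotone along each branch near the origin, then $\cS$ has a vertical cusp: $x=o(y)$ along $\cS$.
\end{enumerate}
\end{theorem}

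\begin{theorem}\label{iff}
Let the origin be a stagnation point of a nontrivial wave, and suppose that $\gamma$ does not change sign near $0$. Then $\cS$ has a corner of $120^\circ$ at the origin if and only if $\Ga(r)=o(r^{2/3})$ as $r\to0$.
\end{theorem}

The rescaling $\rho^{-3/2}\psi(\rho\,\cdot)$ turns a wave into a wave with the same $g$, and replaces $\Ga(r)$ by $\rho^{-1}\Ga(\rho^{3/2}r)$. For use in Section 5, we allow a different wave at each scale. Fix $K>0$ and $\kappa\in\R$, and put $\Ga_0(r)=\kappa r^{2/3}$. A sequence of waves is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $q_j^2\le Ky$ in $\Om_j$;
\item[(A2)] $\max_{\cS_j}y\to\infty$ and $B_j/\sup q_j\to\infty$, so that also $d_j,B_j\to\infty$;
\item[(A3)] on each bounded interval $\Ga_j\to\Ga_0$ uniformly and, if $\kappa\ne0$, $\Ga_j/\Ga_0\ge1/2$ eventually when $\kappa<0$, and $\Ga_j\ge0$ eventually when $\kappa>0$.
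\end{enumerate}
Let $\cF$ be the set of limits $(\Om_0,\psi_0)$ of admissible sequences, in the sense of Proposition \ref{comp}. Let $\cF_0$ consist of those limits with $0\in\overline\Om_0$.

We use polar coordinates $(\rho,\phi)$, with $\phi$ measured from the downward vertical. Let $k(\beta)=\kappa$. The \emph{corner flow} occupies the sector $|\phi|<a(\beta)$ and is given by
\begin{equation}\label{corner}
\psi=\big(m\rho\,\tau(\phi)\big)^{3/2},\qquad \tau\tau'^2=(1-\tau)(\tau^2+\tau+\beta),\qquad m^3=\frac{8g\cos a(\beta)}{9\beta},
\end{equation}
where $\tau$ is even and decreases strictly from $\tau(0)=1$ to $\tau(a(\beta))=0$. For $\kappa=0$ this is the Stokes corner flow.

\begin{theorem}\label{blow}
Every element of $\cF_0$ is the corner flow.
\end{theorem}

When $\kappa\le0$ there is a competing \emph{flat flow}, given by
\[
\Om_0=\{y>0\},\qquad \psi_0=\Psi(y):=\big(\tfrac23\sqrt{2|\kappa|}\,y_+\big)^{3/2}.
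\]
Its exclusion depends on the following observation. For $\lambda>0$ let $U_\lambda(r)=\int_0^r(\lambda-2\Ga_0)^{-1/2}$. Since $\Psi'^2$ is a multiple of $y$,
\begin{equation}\label{div}
y-U_\lambda(\Psi(y))=\int_0^y\Big(1-\frac{\Psi'}{\sqrt{\lambda+\Psi'^2}}\Big)dt\ \nearrow\ \infty\qquad\text{as }y\to\infty .
\end{equation}

The proof of Theorem \ref{blow} is divided into three lemmas and a proposition.

\begin{lemma}\label{lim}
Let $(\Om_0,\psi_0)\in\cF$. Then $\Delta\psi_0=-\gamma_0(\psi_0)$ in $\Om_0$. Moreover, $\Om_0=\{\psi_0>0\}$, unless $\kappa=0$ and the flow is flat.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $\psi_0$ is harmonic in $\Om_0$ by Proposition \ref{comp}(d). If it vanishes somewhere in a component of $\Om_0$, then $\psi_0=W_0=0$ in that component. By the continuity of $W_0$, the boundary of the component lies in $\{y=0\}$, so the flow is flat.

If $\kappa<0$, then $W_j\ge0$ and (A3) give $|\nabla\psi_j^{2/3}|\ge\frac23|\kappa|^{1/2}$ on bounded subsets of $\Om_j$, for large $j$. Following gradient lines backwards, we obtain
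\begin{equation}\label{dist}
\psi_0^{2/3}\ge c\dist(\cdot,\partial\Om_0)\quad\text{in }\Om_0 .
\end{equation}
Hence $q_0^2\ge-2\Ga_0(\psi_0)>0$ in $\Om_0$, and Proposition \ref{comp}(d) applies.

If $\kappa>0$, then \eqref{dist} follows from Lemma \ref{disc}. Using \eqref{low} near the air, and $W_0\ge2\Ga_0(\psi_0)$ elsewhere, we find that $W_0\ge cy$. The continuous function $w=\partial_y\psi_0\ge0$ solves $\Delta w+\gamma_0'(\psi_0)w=0$ where it is positive, so it is a distributional subsolution in $\Om_0$. On the other hand, differentiating the equation in Proposition \ref{comp}(d) gives
\[
\Delta w+\gamma_0'(\psi_0)w=-\gamma_0(\psi_0)\,\partial_y\chi .
\]
Thus $\partial_y\chi\le0$. If the relatively closed set $\{q_0=0\}\subset\Om_0$ had positive measure, it would therefore contain a downward vertical half-line. On this half-line $\psi_0$ and $W_0$ would be constant, contrary to $W_0\ge cy$. So $\chi=1$ almost everywhere in $\Om_0$.
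\end{proof}

The set $\cF$ is invariant under horizontal translation and rescaling. It is also sequentially compact. Indeed, given a sequence in $\cF$, approximate its $n$th term by a sufficiently late term of a defining sequence. The resulting diagonal sequence is admissible, and Proposition \ref{comp} applies to it. We can therefore form \emph{blow-ups} and \emph{blow-downs} of an element of $\cF$, that is, limits of its rescalings as $\rho\to0$ and as $\rho\to\infty$. By Proposition \ref{comp}(c), blow-ups of elements of $\cF_0$ belong to $\cF_0$, and so do blow-downs of elements with $\Om_0\neq\emptyset$.

\begin{lemma}\label{weiss}
Blow-ups and blow-downs of an element of $\cF$ are homogeneous of degree $3/2$. If a blow-up coincides with a blow-down, the element itself is homogeneous. A homogeneous element of $\cF_0$ is the corner flow or, if $\kappa\le0$, possibly the flat flow.
\end{lemma}

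\begin{proof}
Let
\[
\mathcal M(\rho)=\rho^{-3}\int_{\Om_0\cap D_\rho}\mathcal E-\frac32\rho^{-4}\int_{\partial D_\rho}\psi_0^2 ,
\]
which is bounded by (A1). Use \eqref{mom} with radial fields, and test the equation for $\psi_0$ with $(\psi_0-\ep)_+$ times a radial cutoff. With all integrals restricted to $\Om_0$, we get for almost every $\rho$
\begin{gather*}
\int_{D_\rho}\big(3\mathcal E-3q_0^2+2\Ga_0(\psi_0)\big)=\rho\int_{\partial D_\rho}\big(\mathcal E-2(\partial_\rho\psi_0)^2\big),\\
\int_{D_\rho}\big(q_0^2-\tfrac23\Ga_0(\psi_0)\big)=\int_{\partial D_\rho}\psi_0\,\partial_\rho\psi_0 .
\end{gather*}
Consequently
\[
\mathcal M'(\rho)=2\rho^{-3}\int_{\partial D_\rho}\Big(\partial_\rho\psi_0-\frac{3\psi_0}{2\rho}\Big)^2 .
\]
For a blow-up, $\mathcal M$ is constant and equal to $\mathcal M(0+)$; for a blow-down it equals $\mathcal M(\infty)$. The first two assertions follow.

Now let $\psi_0=\rho^{3/2}f(\phi)$ belong to $\cF_0$. By Lemma \ref{lim} we may assume that $\Om_0=\{\psi_0>0\}$. On a component $(\phi_1,\phi_2)$ of $\{f>0\}$ we have $f''+\frac94f+\frac23\kappa f^{-1/3}=0$. Hence
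\[
E:=W_0/\rho=f'^2+\tfrac94f^2+2\kappa f^{2/3}
\]
is constant there. The continuity of $W_0$ gives $E=2g\cos\phi_1=2g\cos\phi_2$. So $\phi_1=-\phi_2$, and there is only one component.

Write $f=(m\tau)^{3/2}$ with $\max\tau=1$, and put $\beta=4E/(9m^3)\ge0$. Evaluating $E$ at the maximum gives $\kappa=\frac98m^2(\beta-1)$. The first integral then becomes the equation for $\tau$ in \eqref{corner}. Where $\tau=1$, we have $f''=-\frac34m^{3/2}(2+\beta)<0$. Hence $\phi_2=a(\beta)$. If $\beta=0$ the flow is flat. Otherwise $m$ is as in \eqref{corner}, and $\kappa=k(\beta)$.
\end{proof}

The same computation shows that, for the corner flow with $\kappa\ge0$,
\begin{equation}\label{ratio}
q^2/W=1-(1-1/\beta)\tau\ge1/\beta .
\end{equation}

\begin{lemma}\label{above}
Let $\kappa\le0$ and $(\Om_0,\psi_0)\in\cF$. Suppose that $\Om_0$ contains the quadrant $(-\infty,0)\times(1,\infty)$, but not the point $(0,1)$. Then $\Om_0$ is connected, and $\psi_0>\Psi$ at some point.
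\end{lemma}

\begin{proof}
Every blow-down contains a quadrant with a horizontal side, so it is flat. Thus $\Om_0$ contains $[-t,t]\times\{t\}$ for large $t$, and it is connected by \eqref{vert}. If $\kappa=0$, the second assertion follows from Lemma \ref{lim}. Let $\kappa<0$, and suppose that $\psi_0\le\Psi$ everywhere.

Assume first that $\overline\Om_0$ meets $\{y=0\}$. The corner flow exceeds $\Psi$ on its axis, since $m^2=8|\kappa|/(9(1-\beta))$. Hence the blow-ups at such a point are flat. By Lemma \ref{weiss} the flow itself is flat, which contradicts $(0,1)\notin\Om_0$.

Therefore $\overline\Om_0\subset\{y>0\}$. Fix a large number $N$. Given $x$, consider the discs of radius $Nt$ whose lowest point is $(x,t)$. They increase with $t$, from the point $(x,0)$ to the whole plane. Let $t(x)>0$ be the largest $t$ for which the disc misses $\Om_0$, and let $(x',y')\in\partial\Om_0$ be a point of contact. Then $|x'-x|\le Nt(x)$ and $t(x')\le y'$. If $y'<t(x)/2$, repeat the construction from $x'$. This process must stop, since otherwise the contact points would converge to a point of $\{y=0\}$. After a rescaling, which preserves $\psi_0\le\Psi$, we thus have a disc of radius $N$ in $\{y<1\}\setminus\Om_0$ with a contact point of depth at least $1/2$.

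Let $\varrho$ be the distance from this disc, so that $y\le\varrho+1$. Put
\[
\lambda(r)=\tfrac g4(1+e^{-r}),\qquad U(r)=\int_0^r\big(\lambda(t)-2\Ga_0(t)\big)^{-1/2}dt\le U_{g/4}(r).
\]
By \eqref{div} there is $\ell$, independent of $N$, with $U(\Psi(\ell+1))<\ell$. Then $U(\psi_0)-\varrho\le0$ on the boundary of the annulus $\{0<\varrho<\ell\}$. At a positive interior maximum we would have $\psi_0>0$ and $|\nabla U(\psi_0)|=1$, and therefore
\[
0<c(\ell)\le-\tfrac12\lambda'(\psi_0)U'(\psi_0)=\Delta U(\psi_0)\le\Delta\varrho\le1/N .
\]
This is impossible for large $N$. Hence $\psi_0\le(\sqrt{g/2}+o(1))\varrho$ near the contact point, which contradicts \eqref{nondeg}.
\end{proof}

\begin{proposition}\label{noflat}
The flat flow does not belong to $\cF$.
\end{proposition}

\begin{proof}
Let $\kappa\le0$, and suppose that an admissible sequence converges to the flat flow. Let $(x_j^-,x_j^+)$ be the largest interval about $0$ with $(x_j^-,x_j^+)\times\{1\}\subset\Om_j$. It is bounded, by (A2) and periodicity, and $x_j^\pm\to\pm\infty$.

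Along a subsequence, the translates $\psi_j(x_j^\pm+x,y)$ converge to elements $(\Om^\pm,\psi^\pm)$ of $\cF$, to which Lemma \ref{above} or its mirror image applies. So there are paths $\sigma^\pm$ in $\Om^\pm$ from $(\mp1,2)$ to points $Z^\pm$ at which $\psi^\pm>\Psi$. Let $M\ge2$ be an upper bound for $y$ on these paths. Denote by $\sigma_j^\pm$ and $Z_j^\pm$ the translates of $\sigma^\pm$ and $Z^\pm$ by $(x_j^\pm,0)$.

As $\lambda\searrow0$, $U_\lambda(r)$ increases to $\Psi^{-1}(r)$, or to $\infty$ if $\kappa=0$ and $r>0$. We can therefore fix $\lambda,\eta>0$ such that
\[
y-U_\lambda(\psi^\pm)<-\eta\quad\text{at }Z^\pm,\qquad \lambda\ne2\Ga_j(B_j)\quad\text{for all }j .
\]
Define
\[
U^j(r)=\int_0^r(\lambda-2\Ga_j)^{-1/2},\qquad f_j=y-U^j(\psi_j)\quad\text{on }\{\psi_j\le b_j\},
\]
where $b_j$ is chosen as follows. If $2\Ga_j<\lambda$ on $[0,B_j]$, take $b_j=B_j$. Otherwise the first zero of $\lambda-2\Ga_j$ lies in $(0,B_j)$, and $(U^j)'$ tends to infinity there; we take $b_j$ just below this zero. By (A3), $b_j\to\infty$. On the periodic $C^1$ graph $\Sigma_j=\{\psi_j=b_j\}$ we then have
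\begin{equation}\label{alt}
\text{either $f_j$ is constant,}\qquad\text{or }\ \partial_yf_j<0 .
\end{equation}
In the air, $f_j=y$. In $\{0<\psi_j<b_j\}$, the function $u=U^j(\psi_j)$ satisfies $\Delta u=\gamma_j(\psi_j)(U^j)'(\psi_j)(|\nabla u|^2-1)$, that is,
\[
\Delta f_j=\gamma_j(\psi_j)(U^j)'(\psi_j)\,\nabla(u+y)\cdot\nabla f_j .
\]
So $f_j$ obeys the strong maximum and minimum principles there. We apply them modulo the period, and lift the resulting paths to the plane.

By \eqref{div}, we can choose $y_1>M$ with $y_1-U_\lambda(\Psi(y_1))>M$. Let $I=\{0\}\times[0,y_1]$. Fix $j$ so large that the paths $\sigma_j^\pm$ lie in $\Om_j\setminus I$, that $\psi_j<b_j$ in $\{y\le y_1\}$, and that
\[
f_j(Z_j^\pm)<-\eta,\qquad f_j>-\eta\ \text{ on }I,\qquad f_j(0,y_1)>M .
\]

Since $f_j\ge0$ on $\cS_j$, the component of $\{f_j<-\eta\}$ containing $Z_j^\pm$ stays away from the air. By the minimum principle it meets $\Sigma_j$. In particular, the constant in \eqref{alt} is negative. Starting from $(0,2)$, follow the horizontal segment to $(x_j^\pm\mp1,2)$, then $\sigma_j^\pm$, and then a path in $\{f_j<-\eta\}$ to $\Sigma_j$. Joining the two endpoints along $\Sigma_j$, we obtain a closed curve $\mathcal C$. It avoids the air, it satisfies $f_j\le M$ off $\Sigma_j$, and it meets $I$ only once, crossing it at $(0,2)$.

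Next consider the component of $\{f_j>M,\ \psi_j<b_j\}$ containing $(0,y_1)$. The maximum of $f_j$ over its closure cannot lie on $\Sigma_j$, by \eqref{alt}. By the maximum principle, this component therefore meets the air. Follow $I$ from the origin to $(0,y_1)$, continue within the component to the air, and return to the origin through the air. This gives a closed curve $\mathcal C'$ that avoids $\Sigma_j$.

The curves $\mathcal C$ and $\mathcal C'$ meet only at $(0,2)$, through which each passes once, and they cross there. The winding number of $\mathcal C'$ is constant along the rest of $\mathcal C$, yet it differs by one on the two sides of $I$ at $(0,2)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
By Lemma \ref{weiss} and Proposition \ref{noflat}, all blow-ups and blow-downs of an element of $\cF_0$ equal the corner flow. Hence the element is homogeneous, and is itself the corner flow.
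\end{proof}

For strongly negative vorticity we need one more lemma.

\begin{lemma}\label{flat}
Let $\gamma$ be bounded above, and let $r_0>0$ and $\rho_j\to0$. Suppose that there are points $Z_j\in\Om$ with
\[
|Z_j|=o(\rho_j),\qquad \rho_j^{-1}\min\{-\Ga(r):\psi(Z_j)\le r\le r_0\}\to\infty .
\]
Then every compact subset of $\{y>0\}$ eventually lies in $\rho_j^{-1}\Om$.
\end{lemma}

\begin{proof}
Fix $N$. In $D_{3N\rho_j}$, let $u=\int_{\psi(Z_j)}^{\psi}(-2\Ga)^{-1/2}$ where $\psi>\psi(Z_j)$, and $u=0$ elsewhere. By Proposition \ref{est}(i) and (iii),
\[
1\le|\nabla u|^2=1+\frac{W}{-2\Ga(\psi)}\le1+o(1)\quad\text{where }u>0 .
\]
The gradient line of length $N\rho_j$ from $Z_j$ ends at a point $Z_j'$ with $u(Z_j')\ge N\rho_j$ and $|Z_j'|\le(N+o(1))\rho_j$. A disc of radius $(N-o(1))\rho_j$ about $Z_j'$ therefore lies in $\Om\subset\{y>0\}$. After division by $\rho_j$, these discs must converge to $D_N(0,N)$. Since $N$ is arbitrary, the lemma follows.
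\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Proposition \ref{est}(ii) and nontriviality, the rescalings of the wave along any sequence $\rho_j\to0$ are admissible. By Theorem \ref{blow} they converge to the corner flow. By Proposition \ref{comp}(a) and (c), limit points of the rescaled surfaces lie on the sides of the sector, so $y/|x|\to\cot\alpha(\kappa)$ along $\cS$. By \eqref{vert}, $\cS$ meets $x=0$ only at the origin, so its branches lie on opposite sides.

(ii) Near the origin, $q^2\ge-2\Ga(\psi)\ge\psi^{2/3}$. Gradient lines therefore give, for each small $t$, a point with $|Z|\le2t$ and $\psi(Z)\ge t^{3/2}$. For a small fixed $r_0$, we have $t^{-1}\min_{[t^{3/2},r_0]}(-\Ga)\to\infty$ as $t\to0$. Given any $\rho_j\to0$, Lemma \ref{flat} thus applies if we let $t_j/\rho_j\to0$ slowly enough.

(iii) Suppose only that $\Ga\ge0$ near $0$. By Proposition \ref{est}(ii), $2\Ga(\psi)\le W\le Cy$. Using this on the vertical segment above $Z_0$, we deduce from Lemma \ref{disc} that, for small $r$ and small $R=8r/\sqrt{\Ga(r)}$,
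\begin{equation}\label{fat}
\overline{D_R(Z_0)}\subset\Om,\quad y_0\le NR\quad\Longrightarrow\quad\Ga(r)\le C_Nr^{2/3}.
\end{equation}
Now let $\kappa=+\infty$, and suppose that there are points $(x,y)\ne0$ of $\cS$ tending to $0$ with $|x|\ge cy$. By monotonicity, $\Om$ contains a closed disc of radius $R=|x|/3$ centred at $(x/2,y+|x|)$. We can write $R=8r/\sqrt{\Ga(r)}$ with $r\to0$, and \eqref{fat} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Sufficiency is contained in Theorem \ref{main}. Suppose that $\cS$ has a corner of $120^\circ$, so that the rescaled fluid domains converge to $\mathcal K=\{|\phi|<\pi/3\}$. By Proposition \ref{est}, $W\le Cy$. Let $\mu(\rho)=\sup_{D_\rho}\psi$. We first show that, for small $r$ and $\rho$,
\begin{equation}\label{two}
|\Ga(r)|\le Cr^{2/3},\qquad \mu(\rho)\ge c\rho^{3/2}.
\end{equation}

If $\gamma\ge0$ near $0$, the first bound follows from \eqref{fat} with $Z_0=(0,2R)$; note that $R$ is small whenever $\Ga(r)\ge r^{2/3}$. By \eqref{low}, we then have $q^2=W-2\Ga(\psi)\ge c\rho$ within distance $c\rho$ of a point of $\cS\cap\partial D_{\rho/2}$. A gradient line gives the second bound.

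If $\gamma\le0$ near $0$, then $|\Ga(\mu(t))|\le Ct$ for small $t$. Otherwise Lemma \ref{flat} would apply at scales $t_j\ll\rho_j\ll|\Ga(\mu(t_j))|$, contradicting the corner. Hence $q^2\le C|Z|$. The second bound now follows as before from \eqref{low} and $q^2\ge W$, and it implies the first because $|\Ga|$ is nondecreasing.

Let $\mathcal G$ be the set of locally uniform limits of rescalings $\psi_j$ along sequences $\rho_j\to0$. It is invariant under rescaling and closed under limits. By \eqref{two} and Proposition \ref{est}(ii), each $\psi_0\in\mathcal G$ is nonzero and satisfies $|\nabla\psi_0|^2\le Cy_+$. It vanishes off $\mathcal K$, and $\Delta\psi_0$ is a measure of one sign in $\mathcal K$.

Suppose that $\psi_0$ is harmonic in $\mathcal K$. Then it is a positive multiple of $\rho^{3/2}\cos(3\phi/2)$, and $\gamma_j(\psi_j)\to0$ in $L^1_\loc(\mathcal K)$. Integrating $|\gamma_j(\psi_j)|\,\partial_y\psi_j$ over rectangles about the axis shows that $\Ga_j(r_2)-\Ga_j(r_1)\to0$ whenever $0<r_1<r_2$. In view of \eqref{two}, $\Ga_j\to0$ uniformly on bounded intervals. The sequence is thus admissible with $\kappa=0$, and $\psi_0$ is the Stokes corner flow by Theorem \ref{blow}.

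For a general $\psi_0\in\mathcal G$, let
\[
J(t)=e^{-3t/2}\int_{-\pi/3}^{\pi/3}\psi_0(e^t,\phi)\cos(3\phi/2)\,d\phi .
\]
Both $J$ and $J'$ are bounded. Integration by parts, with $(\cos(3\phi/2)-\ep)_+$ in place of the cosine and $\ep\to0$, shows that $(J'+3J)'$ is the image under $t=\log\rho$ of the measure $\rho^{-3/2}\cos(3\phi/2)\Delta\psi_0$ on $\mathcal K$. This measure has one sign, so it has finite mass. Hence all blow-ups and blow-downs of $\psi_0$ are harmonic in $\mathcal K$, and so they equal the Stokes corner flow. Therefore $J$ has the same limit at $\pm\infty$, and so does the monotone function $J'+3J$. It follows that $\psi_0$ is harmonic in $\mathcal K$.

Thus every sequence $\rho_j\to0$ has a subsequence along which $\Ga_j(1)=\Ga(\rho_j^{3/2})/\rho_j\to0$, as required.
\end{proof}

\section{On the existence of extreme waves}

The waves constructed in this section are even in $x$, and their profiles are monotone between a stagnation point at the origin and a trough at $x=L$.

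\begin{theorem}\label{neg}
Let $\gamma\le0$ be as in Section 2, and suppose that
\begin{equation}\label{cs}
\int_0^B\Big[\frac{\pi^2(B-r)^2}{L^2}|2\Ga(r)|^{1/2}+|2\Ga(r)|^{3/2}\Big]dr<gB^2 .
\end{equation}
Then there is a nontrivial extreme wave of period $2L$ with vorticity function $\gamma$.
\end{theorem}

\begin{theorem}\label{all}
Let $g,L,B>0$ and $\kappa\in[-\infty,\infty)$. There is a nontrivial extreme wave of period $2L$ whose vorticity function is smooth on $(0,B]$ and, near $0$, equals $\frac23\kappa r^{-1/3}$ if $\kappa$ is finite and $-r^{-1/2}$ if $\kappa=-\infty$. Hence every crest angle in $(0^\circ,180^\circ]$ occurs.
\end{theorem}

Both results are obtained by approximation. Call a wave \emph{regular} if $\psi\in C^2(\overline\Om)$ is even in $x$, $\psi_y>0$ on $\overline\Om$, and $\cS=\{y=h(x)\}$ with $h'>0$ on $(0,L)$. Put $h_c=h(0)$, $h_t=h(L)$ and $s=\tan\theta$. The maximum principle for \eqref{ell} gives
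\begin{equation}\label{range}
2gh_c\le W\le2gh_t,\qquad 0\le s\le\max h'\quad\text{in }\Om\cap\{0\le x\le L\}.
\end{equation}
If $W\le2gy$ in $\Om$, then $W_x\ge0$ on $\cS\cap\{0<x<L\}$. As observed in \cite{V0}, it follows that
\begin{equation}\label{hor}
\frac{d}{dx}\psi_y(x,h(x))=\frac{W_x}{2\psi_y}\ge0\quad\text{on }(0,L).
\end{equation}
We fix a smooth function $\omega:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{pass}
Consider regular waves with the same $g,L,B$, for which $d$ is bounded and $h_t$ is bounded away from $0$. Suppose that $\Ga_j\to\Ga$ uniformly, and that $\gamma_j=\gamma$ on $[r_j,B]$, where $r_j\to0$. Then a subsequence converges to a nontrivial wave with vorticity function $\gamma$. This wave is extreme if $h_c\to0$.
\end{lemma}

\begin{proof}
The speeds are bounded by \eqref{range}. So the surfaces stay away from the bed, and Proposition \ref{comp} applies. By Helly's theorem we may assume that $h_j\to h_0$ pointwise. Then $\Om_0$ is the region below the graph of $h_0$, with jumps filled in.

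Suppose that $\psi_0$ vanishes at $(x_0,y_0)\in\Om_0$, where $0\le x_0\le L$. By monotonicity it vanishes on $[x_0,L]\times(0,y_0]$. On this connected set, the continuous function $W_0/y$ equals $0$ in $\Om_0$ and $2g$ outside it, and both cases occur. This contradiction shows that $\psi_0>0$ in $\Om_0$. Schauder estimates now give the equation up to the bed, and the strong maximum principle gives $\partial_y\psi_0>0$. The speed has the right boundary values because $W_0$ is continuous.

It remains to show that the surface is a simple curve, for which we check that $h_0$ is continuous at $0$ and at $L$. At $0$ this follows from Proposition \ref{comp}(c). A discontinuity at $L$ would make $\Om_0$ a slit disc near $Z_0=(L,h_0(L))$. There $q_0$ has a positive limit and $W_0$ is continuous. By Caccioppoli's inequality for $W_0$ and by \eqref{cr}, any limit of $t^{-1}\psi_0(Z_0+t\,\cdot)$ as $t\to0$ has a constant nonzero gradient in the slit plane. This is impossible for a nonnegative function.
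\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
The functions $\gamma_n(r)=\omega(nr)\gamma(r)$ belong to $C^{1,\nu}([0,B])$ and satisfy \eqref{cs}. Also $\Ga\le\Ga_n\le0$, and $\Ga_n\to\Ga$ uniformly. For a nonpositive vorticity function in $C^{1,\nu}([0,B])$ satisfying \eqref{cs}, Constantin and Strauss \cite[Theorem 1.1]{CS} provide a sequence of regular waves of period $2L$ along which $\min_{\overline\Om}\psi_y\to0$; see also \cite[Section 4]{V}. We estimate all regular waves with vorticity function $\gamma_n$, with constants independent of $n$. In this proof, $U_\lambda(r)=\int_0^r(\lambda-2\Ga_n)^{-1/2}$.

Using \eqref{range} on the lines $x=0$ and $x=L$, where $\psi_y=q$, we get
\[
h_t+U_{2gh_t}(B)\le d\le h_c+U_{2gh_c}(B).
\]
The function $t\mapsto t+U_{2gt}(B)$ is strictly increasing for $2gt>(gB)^{2/3}$, so $h_c\le C$. Since $\Delta\psi\ge0$, the divergence theorem gives, for $h_t\le y\le d$,
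\begin{equation}\label{flux}
\int_0^L\psi_y(x,y)\,dx\ge\int_0^L\sqrt{2gh(1+h'^2)}\,dx\ge c\max\big(h_c^{1/2},\,h_t^{3/2}-h_c^{3/2}\big).
\end{equation}
The left side is at most $L(2gh_t+2|\Ga(B)|)^{1/2}$. Hence $h_t\le C$.

Next we bound $h_t$ from below. By \eqref{cr}, $\dv(\psi_y^2\nabla s)=0$, and the outward conormal flux of $s$ through $\cS$ is $gs\,dx$. Let $\zeta$ vanish on the bed and on $x=0,L$. Testing with $\zeta^2/(s+\ep)$ and letting $\ep\to0$ gives
\begin{equation}\label{stek}
g\int_0^L\zeta(x,h(x))^2dx\le\int_{\Om\cap\{0<x<L\}}\psi_y^2|\nabla\zeta|^2 .
\end{equation}
Let $\lambda=2gh_t$, and let $\Phi$ be the inverse of $U_\lambda$, continued by the constant $B$. By \eqref{range}, $\psi\le\Phi(y)$. Since $\Ga_n$ is nonincreasing, $\psi_y\le\Phi'(y)$ wherever $\Phi<B$. Choosing $\zeta=(B-\Phi(y))\sin(\pi x/L)$, we obtain
\[
g\big(B-\Phi(h_t)\big)^2\le\int_0^B\Big[\frac{\pi^2(B-r)^2}{L^2}(\lambda-2\Ga)^{1/2}+(\lambda-2\Ga)^{3/2}\Big]dr .
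\]
As $\Phi(h_t)\le Ch_t$, condition \eqref{cs} forces $h_t\ge c$. Integrating \eqref{flux} in $y$ then gives $d\le C$.

Finally, \eqref{hor} holds by Proposition \ref{est}(iii). Hence $\cos\theta\ge(h_c/h_t)^{1/2}$ on $\cS$, and therefore in $\Om$. Since $q^2\ge W\ge2gh_c$, it follows that $\psi_y\ge ch_c$. For each $n$ we can thus choose a regular wave with $h_c<1/n$, and Lemma \ref{pass} completes the proof.
\end{proof}

For $\gamma\in C^{1,\nu}([0,B])$ one may take $\gamma_n=\gamma$. The proof then shows that the extreme waves of \cite[Theorem 4.4]{V} are nontrivial, and that the hypotheses $\gamma(0)<0$ and $\gamma'\ge0$ can be dropped there.

To treat $\kappa>0$ we need a crude slope bound for irrotational flows.

\begin{lemma}\label{slope}
There is an absolute constant $s_*$ with the following property. Let $h\ge0$ be even and Lipschitz on $(-L,L)$, where $L\le\infty$, and nondecreasing on $[0,L)$. Let $\psi\ge0$ be harmonic below the graph of $h$, with $q^2\le2gy$. Suppose that $\psi=0$ and $q^2=2gy$ on the graph, and that $h$ and $\psi$ are smooth up to the graph wherever $h>0$. Then $h'\le s_*$.
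\end{lemma}

\begin{proof}
By scaling, take $2g=1$ and consider a surface point $(x_0,1)$, $x_0>0$, at which $\cos\theta=\eta$ is small. By \eqref{hor}, $\sqrt y\cos\theta\le\eta$ on the surface between the crest and this point. Hence $h(0)\le\eta^2$, and the part of this arc with $\eta\le y\le1$ lies within $2\sqrt\eta$ of the line $x=x_0$.

In $\{y<1\}$, let $v=\psi$ for $|x|\le x_0$ and $v=0$ otherwise. Then $v$ is subharmonic, $0\le v\le1$, and $v$ vanishes outside the quadrant $\{x<x_0,\ y>0\}$. Thus $v\le C\rho^2$ in $D_{2\rho}(x_0,0)$, and the mass of $\Delta v$ in $D_\rho(x_0,0)$ is at most $C\rho^2$. For $\rho=4\sqrt\eta$, the part of the arc with $\rho/4\le y\le\rho/2$ contributes at least $(\rho/4)^{3/2}$ to this mass. So $\eta$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For $\kappa\le0$, multiply the prescribed function by $1-\omega(r/\delta)$. Then \eqref{cs} holds for small $\delta$, and Theorem \ref{neg} applies. Now let $\kappa=k(\beta)>0$, and fix $s_1>\max(s_*,\cot\alpha(\kappa))$. For small $\delta>0$ we seek regular waves with $h_c=\ep$ and with
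\[
\Ga=\Ga^{\delta,\ep}(r)=\kappa r^{2/3}\,\omega\Big(\delta\log\frac1r\Big)\,\omega\Big(\delta\log\frac r{\ep^{3/2}}\Big).
\]

\emph{Step 1: a fixed point problem.} Regard $s$ and $W$ as functions of $(x,r)\in\mathcal R=[0,L]\times[0,B]$, where $r=\psi$. With $u=\psi_y=\big((W-2\Ga)/(1+s^2)\big)^{1/2}$, the system \eqref{cr} becomes
\begin{equation}\label{hod}
(W_r,-W_x)=2A\nabla s,\qquad A=\begin{pmatrix}u&-su^2\\-su^2&(1+s^2)u^3\end{pmatrix}.
\end{equation}
For $0<\ep\le1$, let $\cO_\ep$ be the set of $(s,W)\in C(\mathcal R)^2$ satisfying
\[
0\le s<s_1,\qquad g\ep<W<2g(2+s_1L),\qquad W<2\beta(W-2\Ga^{\delta,\ep}).
\]
It is relatively open in the closed convex set $\{s\ge0\}$.

Let $t\in[0,1]$ and $\sigma\in[0,1]$. Given $(\tilde s,\tilde W)\in\overline\cO_\ep$, let $(s,W)$ solve the linear system \eqref{hod}, with $A$ evaluated at $(\tilde s,\tilde W)$, under the boundary conditions
\begin{gather*}
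s=0\quad\text{on $x=0$, on $x=L$ and on $r=B$},\\
W(x,0)=2g\ep+2g\int_0^x\big(t\tilde s(x',0)+\sigma\big)dx' .
\end{gather*}
In other words, $s$ is the weak solution of $\dv(A\nabla s)=0$ with conormal derivative $g(t\tilde s+\sigma)$ on $r=0$, and $W$ is its conjugate. The maximum principle gives $s\ge0$. The De Giorgi--Nash estimates for the two conjugate equations bound $s$ and $W$ in a H\"older space. The map $(\tilde s,\tilde W)\mapsto(s,W)$ is therefore compact and continuous, jointly in the parameters, and we may use its fixed point index relative to $\{s\ge0\}$; see \cite{Am}.

Fixed points with $\sigma=0$ are smooth, by reflection in $x=0,L$ and Schauder theory. The formula for $W_x$ in \eqref{hod} gives $(1/u)_x=s_r$. Hence there is a function $y(x,r)$ with $y_x=s$ and $y_r=1/u$, which we invert to define $\psi$. By \eqref{id}, a fixed point with $\sigma=0$, $t>0$ and $s\not\equiv0$ thus yields a regular wave with gravity $tg$. When $t=1$ it has $h_c=\ep$. By \eqref{range},
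\begin{equation}\label{Wb}
2g\ep\le W\le2g(\ep+s_1L).
\end{equation}

\emph{Step 2: the index.} At a fixed point with $t=1$ and $s\not\equiv0$, the function $s$ is positive for $0<x<L$, $0\le r<B$. Arguing as for \eqref{stek}, and using $\Ga\ge0$, we find for $\zeta=(B-r)\sin(\pi x/L)$ that
\[
g\int_0^L\zeta(x,0)^2dx\le\int_{\mathcal R}A\nabla\zeta\cdot\nabla\zeta\le2\int_{\mathcal R}\big(W^{1/2}\zeta_x^2+W^{3/2}\zeta_r^2\big).
\]
So $\max W>w_0$ for a constant $w_0=w_0(g,L,B)>0$. A fixed point with $s\equiv0$ has $\sigma=0$ and $W\equiv2g\ep$.

Fix $\ep_0\le1$ with $2g\ep_0<w_0$. For small $\delta$ we have $\Ga^{\delta,\ep_0}\equiv0$. By Proposition \ref{est}(iii), Lemma \ref{slope} and \eqref{Wb}, there is then no fixed point on $\partial\cO_{\ep_0}$ for $\sigma=0$ and $0\le t\le1$. At $t=0$ the map is constant, so the index on $\cO_{\ep_0}$ is $1$. At $t=1$, the index on $\cO_{\ep_0}\cap\{\max W<w_0\}$ is $0$, because the closure of this set contains no fixed point once $\sigma>0$. From now on let $t=1$ and $\sigma=0$. By additivity, the index on
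\[
\cO'_\ep=\cO_\ep\cap\{\max W>w_0\}
\]
equals $1$ for $\ep=\ep_0$.

\emph{Step 3: a bound on the depth.} Consider a fixed point in the closure of $\cO'_\ep$, where $\ep\le\ep_0$. Since $2gh_t\ge w_0$ and $h'\le s_1$, we have $\int_0^Lh\,dx\ge c$. Applying \eqref{mom} over one period to vertical fields depending only on $y$, we obtain for $h_t<y<d$
\[
\int_0^L(W-2\psi_x^2)\,dx=2g\int_0^Lh\,dx\ge c .
\]
The inequalities defining $\cO_\ep$ give $\psi_y\ge cW$. Hence $\int_0^L\psi_y\,dx\ge c$, and so $d\le C$, independently of $\delta$ and $\ep$.

\emph{Step 4: for small $\delta$, there is no fixed point on $\partial\cO'_\ep$ for any $\ep\le\ep_0$.} Suppose that this fails along a sequence $\delta_j\to0$, with parameters $\ep_j$. By Step 2, \eqref{range} and \eqref{Wb}, there are points $Z_j\in\overline\Om_j$ with $0\le x_j\le L$ such that
\begin{equation}\label{bad}
\text{either $Z_j\in\cS_j$ and $s(Z_j)=s_1$,}\qquad\text{or $W=2\beta q^2$ at $Z_j$.}
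\end{equation}
In the second case $\Ga_j(\psi_j(Z_j))\ne0$, so $\psi_j(Z_j)\to0$ in both cases. Let $\rho_j=|Z_j|\ge\ep_j$. After passing to a subsequence, one of three situations occurs.
\begin{enumerate}
\item[(1)] \emph{$\rho_j$ is bounded away from $0$.} By Lemma \ref{pass}, the waves converge to a nontrivial irrotational wave. It satisfies $q^2\le2gy$, and by Theorem \ref{main} only its crests can be stagnation points.
\item[(2)] \emph{$\rho_j\to0$ and $\ep_j/\rho_j\to0$.} Rescale by $\rho_j$. The cutoff factors in $\Ga^{\delta_j,\ep_j}$ have Lipschitz constants $O(\delta_j)$ as functions of $\log r$. By Proposition \ref{est}(ii), a subsequence is therefore admissible with some constant $\kappa'\in[0,\kappa]$. By Theorem \ref{blow}, it converges to the corner flow for $\kappa'$.
\item[(3)] \emph{$\rho_j\to0$ and $\ep_j/\rho_j$ is bounded away from $0$.} The rescaled sequence is admissible with $\kappa'=0$, and the surface of its limit stays away from $y=0$. By Theorem \ref{blow}, all blow-downs of this limit are the Stokes corner flow. Hence $\Om_0$ lies in a sector of opening less than $\pi$. The subharmonic function $q_0^2-2gy$ vanishes on $\partial\Om_0$ and grows at most linearly, so it is nonpositive by the Phragm\'en--Lindel\"of principle.
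\end{enumerate}
In each situation we may assume that the points $Z_j$, rescaled in (2) and (3), converge to a point $Z_0\in\overline\Om_0$ off the bed, and $W_0(Z_0)>0$. In (1) and (3) we have $W_0=q_0^2$, and in (2) we have $W_0\le\beta q_0^2$ by \eqref{ratio}. Since $W_j$ and $\Ga_j(\psi_j)$ converge locally uniformly, this excludes the second case of \eqref{bad}.

Near any limiting surface point of positive depth, the systems \eqref{hod} are uniformly elliptic with bounded boundary data. So the functions $s_j$ are equicontinuous there. In (1) and (3) the limit solves \eqref{hod} with $\Ga=0$, and is smooth up to the surface near such points. The first case of \eqref{bad} would thus give a limiting surface with slope $s_1$ at $Z_0$. This contradicts Lemma \ref{slope} in (1) and (3), and the inequality $\cot\alpha(\kappa')<s_1$ in (2).

\emph{Step 5: conclusion.} Fix $\delta$ as in Step 4. By homotopy invariance of the index, $\cO'_\ep$ contains a fixed point for every $\ep\in(0,\ep_0]$. Let $\ep\to0$. By Step 3 and Lemma \ref{pass}, we obtain a nontrivial extreme wave with $\Ga(r)=\kappa r^{2/3}\omega(\delta\log(1/r))$. The statement about the crest angles follows from Theorem \ref{main}.
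\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} H. W. Alt and D. Phillips, A free boundary problem for semilinear elliptic equations, \emph{J. Reine Angew. Math.} 368 (1986), 63--107.

\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, \emph{SIAM Rev.} 18 (1976), 620--709.

\bibitem{AFT} C. J. Amick, L. E. Fraenkel and J. F. Toland, On the Stokes conjecture for the wave of extreme form, \emph{Acta Math.} 148 (1982), 193--214.

\bibitem{BCN} H. Berestycki, L. A. Caffarelli and L. Nirenberg, Monotonicity for elliptic equations in unbounded Lipschitz domains, \emph{Comm. Pure Appl. Math.} 50 (1997), 1089--1111.

\bibitem{CDWZ} J. Chu, Q. Ding, Z. Wang and Y. Zhang, Extreme solitary water waves with favorable vorticity, arXiv:2612.34052.

\bibitem{CS} A. Constantin and W. Strauss, Exact steady periodic water waves with vorticity, \emph{Comm. Pure Appl. Math.} 57 (2004), 481--527.

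\bibitem{DPY} L. Du, Y. Pu and C. Yang, Nonexistence of cusp singularities for gravity waves of extreme form, arXiv:2611.11776.

\bibitem{DY} L. Du and C. Yang, Full-density degenerate stagnation points for water waves with general vorticity, arXiv:2608.04280.

\bibitem{DYZ} L. Du, C. Yang and F. Zhang, Optimal local gradient estimate for gravity water waves and its application to the Stokes conjecture, arXiv:2611.24046.

\bibitem{HN} F. Hamel and N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 599--642.

\bibitem{KKL} V. Kozlov, N. Kuznetsov and E. Lokharu, On bounds and non-existence in the problem of steady waves with vorticity, \emph{J. Fluid Mech.} 765 (2015), R1.

\bibitem{KL} V. Kozlov and E. Lokharu, Global bifurcation and highest waves on water of finite depth, arXiv:2010.14156.

\bibitem{LS} X. Luo and R. Shvydkoy, 2D homogeneous solutions to the Euler equation, \emph{Comm. Partial Differential Equations} 40 (2015), 1666--1687.

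\bibitem{MM} C. I. Martin and B.-V. Matioc, Steady periodic water waves with unbounded vorticity: equivalent formulations and existence results, \emph{J. Nonlinear Sci.} 24 (2014), 633--659.

\bibitem{P} P. I. Plotnikov, Proof of the Stokes conjecture in the theory of surface waves, \emph{Stud. Appl. Math.} 108 (2002), 217--244 (Russian original 1982).

\bibitem{V0} E. Varvaruca, On some properties of traveling water waves with vorticity, \emph{SIAM J. Math. Anal.} 39 (2008), 1686--1692.

\bibitem{V} E. Varvaruca, On the existence of extreme waves and the Stokes conjecture with vorticity, \emph{J. Differential Equations} 246 (2009), 4043--4076; arXiv:0707.2224.

\bibitem{VW1} E. Varvaruca and G. S. Weiss, A geometric approach to generalized Stokes conjectures, \emph{Acta Math.} 206 (2011), 363--403.

\bibitem{VW2} E. Varvaruca and G. S. Weiss, The Stokes conjecture for waves with vorticity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 861--885.

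\end{thebibliography}
\end{document}
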